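\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ea}{e_{\mathrm{alg}}}
\newcommand{\es}{e^{\mathrm{str}}_{\mathrm{alg}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}

\begin{document}

\title{On torus fixed points and the algebraic stringy Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Batyrev and Gagliardi showed that the algebraic stringy Euler number
  of a projective spherical variety is positive and drops at every
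  divisorial contraction and every flip of the equivariant Mori
  program. We give a proof in which the cohomological study of
  homogeneous spaces is replaced by an elementary count of torus fixed
  points. It also covers the general form of their theorem, where a
  connected linear algebraic group acts on a desingularization with
  finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $V$, the \emph{algebraic Euler
number} $\ea(V)$ is the dimension of the subspace of $H^*(V,\C)$
spanned by the classes of algebraic cycles. It is positive if $V$ is
nonempty. Teh \cite[Section~3]{Teh09}, using a theorem of Bittner
\cite{Bit04}, extended $\ea$ to an integer-valued invariant of all
quasi-projective varieties, possibly reducible, such that
\begin{equation}
  \label{eq:rules}
  \ea(V)=\ea(W)+\ea(V\setminus W),\qquad \ea(\Ad^1\times V)=\ea(V)
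\end{equation}
whenever $W\subseteq V$ is closed. In particular, $\ea$ is additive
over finite partitions into locally closed subsets.

This extension underlies the stringy version of $\ea$. Let $X$ be a
normal projective $\Q$-Gorenstein variety. Let $\rho\colon Y\to X$ be a
\emph{log-desingularization}, that is, a birational morphism from a
smooth projective variety whose exceptional locus is a simple normal
crossing divisor. Let $D_1,\dots,D_k$ be smooth prime divisors on $Y$
with simple normal crossings, among them all the exceptional ones. The
\emph{discrepancies} $a_i\in\Q$ are defined by
\[ K_Y=\rho^*K_X+\sum_{i=1}^k a_iD_i, \]
where $a_i=0$ unless $D_i$ is exceptional. Suppose that $X$ is
\emph{log-terminal}, meaning that all $a_i>-1$. For
$J\subseteq\{1,\dots,k\}$, let $D_J^\circ$ be the set of $y\in Y$ with
$\{i : y\in D_i\}=J$. The \emph{algebraic stringy Euler number} of $X$
is
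\begin{equation}
  \label{eq:def}
  \es(X):=\sum_{J}\ea(D_J^\circ)\prod_{j\in J}\frac{1}{a_j+1}.
\end{equation}
It depends only on $X$; see \cite[Section~4]{Teh09}, which follows
\cite{Bat98}.

The two kinds of birational modification in the Mori program can be
treated together.

\begin{definition}
  \label{def:step}
  Let $X$ and $X'$ be normal projective $\Q$-Gorenstein varieties. A
  birational map $g\colon X\dashrightarrow X'$ which is not an
  isomorphism is a \emph{Mori step} if $g^{-1}$ contracts no divisor
  and there are birational morphisms $f\colon X\to Z$ and
  $f'\colon X'\to Z$ with $f=f'\circ g$ such that $-K_X$ is $f$-ample
  and $K_{X'}$ is $f'$-ample.
\end{definition}

A \emph{divisorial Mori contraction} is the case where $Z=X'$, the map
$f'$ is the identity, and $f$ contracts a divisor. A \emph{Mori flip}
is the case where $g$ is an isomorphism in codimension one.

Batyrev and Gagliardi \cite{BG18} conjectured that $\es$ is positive
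and decreases strictly under divisorial Mori contractions and Mori
flips. As they point out, for toric varieties $\es$ is the normalized
volume of the shed of the fan \cite{Bat98}, and Reid \cite{Rei83} had
shown that the shed shrinks at each step. Their main theorem treats
\emph{spherical} varieties, the normal varieties on which a connected
reductive group acts in such a way that a Borel subgroup has an open
orbit. A $\Q$-Gorenstein spherical variety is log-terminal (Alexeev
and Brion; see \cite[Proposition~5.6]{Pas17}), so $\es$ is defined in
this setting.

\begin{theorem}[{\cite[Theorem~1.8]{BG18}}]
  \label{th:main}
  Let $X$ be a projective $\Q$-Gorenstein variety which is spherical
  under a connected reductive group $G$. Then $\es(X)>0$. If
  $X\dashrightarrow X'$ is a $G$-equivariant divisorial Mori
  contraction or Mori flip, then $\es(X)>\es(X')$.
\end{theorem}

The purpose of this note is to give a simpler proof. For a maximal
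torus $T\subseteq G$ and an equivariant log-desingularization $Y$, we
show that the fixed locus $Y^T$ is finite and that
\begin{equation}
  \label{eq:fix}
  \es(X)=\sum_{y\in Y^T}\ \prod_{i\,:\,y\in D_i}\frac{1}{a_i+1}.
\end{equation}
Since $Y$ and each $D_i$ contain fixed points, this sum is positive and
strictly decreasing in each $a_i$, while a Mori step raises
discrepancies.

The plan of summing over orbits and comparing discrepancies is that of
\cite{BG18}, the only earlier proof known to us. The difference lies in
the central inequality $\ea(G/H)\ge0$. In \cite{BG18} it is obtained by
identifying the algebraic and topological Betti polynomials of $G/H$
and then evaluating the latter. Both steps rely on Brion and Peyre
\cite[Lemmas~1 and~2, Theorem~1]{BP02}, who compute the cohomology of a
torus quotient of $G/H$ and prove that it is algebraic. Their argument
uses equivariant cohomology, the Eilenberg--Moore spectral sequence,
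the Cohen--Macaulay property of invariant rings, equivariant Chow
groups and Molien's formula. Here the inequality is deduced directly
from the two rules \eqref{eq:rules}, and no cohomology group is
computed.

The ideas that we use instead are classical. Counting torus fixed
points to find the Euler number of a homogeneous space goes back to
Hopf and Samelson \cite{HS41}. The passage to the fixed locus of an
algebraic torus action is due to Bia{\l}ynicki-Birula \cite{BB73} for
the usual Euler number, and Hu \cite{Hu13} treats general additive
invariants. Our contribution is to apply this principle to $\ea$
itself, which makes any comparison with topology unnecessary. Beyond
the definitions above, we quote only basic facts on linear algebraic
groups, equivariant resolution of singularities, and the finiteness of
the number of orbits in a spherical variety.

Section~\ref{sec:hom} computes $\ea$ for homogeneous spaces.
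Section~\ref{sec:mori} proves positivity and monotonicity for every
connected linear group acting on a desingularization with finitely many
orbits, deduces Theorem~\ref{th:main}, and ends with the case of pairs.

\section{Algebraic Euler numbers of homogeneous spaces}
\label{sec:hom}

\begin{lemma}
  \label{lem:torus}
  Let a torus $T$ act linearly on $\Pd^n$, and let $V\subseteq\Pd^n$ be
  locally closed and $T$-stable. Then $\ea(V)=\ea(V^T)$.
\end{lemma}

\begin{proof}
  Choose coordinates in which $T$ acts diagonally. The points of
  $\Pd^n$ with a prescribed set of nonzero coordinates form a torus
  $A$, and these tori partition $\Pd^n$. So it suffices to show that
  $\ea(V\cap A)=\ea(V^T\cap A)$.

  The group $T$ acts on $A$ by translations through a homomorphism
  $T\to A$. The image $S$ is a subtorus, hence a direct factor, say
  $A=S\times S'$. If $S$ is trivial, then $V\cap A=V^T\cap A$.
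  Otherwise $V^T\cap A$ is empty, and $V\cap A=S\times(V\cap S')$ has
  the form $\C^*\times W$. In that case \eqref{eq:rules} gives
  $\ea(V\cap A)=\ea(\Ad^1\times W)-\ea(W)=0$.
\end{proof}

Let $G$ be a connected linear algebraic group, $T$ a maximal torus, and
$N$ the normalizer of $T$. Recall that the identity component of $N$ is
$T\times U$ with $U$ connected unipotent, and that $U$ is trivial if
$G$ is reductive \cite[8.10, 12.1, 13.17]{Bor91}.

\begin{prop}
  \label{prop:orbit}
  For every homogeneous space $O$ of $G$ one has $\ea(O)\ge0$. If $G$
  is reductive, then $O^T$ is finite and $\ea(O)=|O^T|$.
\end{prop}

\begin{proof}
  By Chevalley's construction of quotients \cite[5.1, 6.8]{Bor91}, $O$
  is an orbit in the projective space of a $G$-module. Hence
  $\ea(O)=\ea(O^T)$ by Lemma~\ref{lem:torus}.

  Suppose that $y$ and $\gamma y$ lie in $O^T$, where $\gamma\in G$.
  Then $T$ and $\gamma^{-1}T\gamma$ are maximal tori of the stabilizer
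  $G_y$, so $\gamma^{-1}T\gamma=\eta T\eta^{-1}$ for some
  $\eta\in G_y$. Thus $\gamma\eta\in N$ and $\gamma y=\gamma\eta y$.
  This shows that $O^T$ is empty or a single $N$-orbit. Since $T$ acts
  trivially on it, $O^T$ is a finite union of $U$-orbits.

  If $G$ is reductive, these orbits are points. In general they are
  affine spaces, as is every orbit of a connected unipotent group
  \cite[Theorem~5]{Ros63}. By \eqref{eq:rules}, each of them
  contributes $1$ to $\ea(O^T)$.
\end{proof}

\section{Mori steps and actions with finitely many orbits}
\label{sec:mori}

A \emph{common log-desingularization} of a Mori step
$g\colon X\dashrightarrow X'$ is a pair of log-desingularizations
$\rho\colon Y\to X$ and $\rho'=g\circ\rho\colon Y\to X'$ such that the
prime divisors $D_1,\dots,D_k$ which are exceptional for $\rho$ or for
$\rho'$ have simple normal crossings. We write $a_i$ and $a_i'$ for the
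discrepancies of $D_i$ over $X$ and over $X'$. The next lemma is
standard (compare \cite[Lemma~3.38]{KM98}); we include a direct proof.

\begin{lemma}
  \label{lem:disc}
  One has $a_i\le a_i'$ for all $i$, with strict inequality for at
  least one $i$.
\end{lemma}

\begin{proof}
  Take $K_X=\rho_*K_Y$ and $K_{X'}=\rho'_*K_Y$. We must show that
  \[ E:=\rho^*K_X-\rho'^*K_{X'}=\sum_i(a_i'-a_i)D_i \]
  is effective and nonzero. As $g^{-1}$ contracts no divisor, every
  $\rho$-exceptional divisor is $\rho'$-exceptional. Hence $E$ is
  $\rho'$-exceptional. Put $h:=f\circ\rho=f'\circ\rho'$.

  Let $Z_0\subseteq Z$ be an affine open subset. For sufficiently
  divisible $m>0$, the divisors $-mK_X$ on $f^{-1}(Z_0)$ and $mK_{X'}$
  on $f'^{-1}(Z_0)$ are base point free. So $\Om_Y(-mE)$ is generated
  on $h^{-1}(Z_0)$ by its sections. Such a section is a rational
  function whose poles in $h^{-1}(Z_0)$ are $\rho'$-exceptional. It is
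  therefore regular on the normal variety $f'^{-1}(Z_0)$, and hence on
  $h^{-1}(Z_0)$. Thus $\Om_Y(-mE)\subseteq\Om_Y$ over $Z_0$. Since
  $Z_0$ is arbitrary, $E\ge0$.

  If $f$ and $f'$ were both finite, both would be the normalization of
  $Z$, and $g$ would be an isomorphism. So one of them contracts a
  curve. Let $C\subseteq Y$ be an irreducible curve mapping onto it.
  Then $h(C)$ is a point, so in
  \[ -E\cdot C=(-K_X)\cdot\rho_*C+K_{X'}\cdot\rho'_*C \]
  both summands are nonnegative and at least one is positive. Hence
  $E\ne0$.
\end{proof}

The following statement comprises \cite[Theorems~3.4--3.6]{BG18}.

\begin{theorem}
  \label{th:general}
  Let $G$ be a connected linear algebraic group and $X$ a projective
  log-terminal $G$-variety. Let $\rho\colon Y\to X$ be an equivariant
  log-desingularization on which $G$ has finitely many orbits.
  \begin{enumerate}
  \item One has $\es(X)>0$.
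  \item If $\rho$ is part of a common log-desingularization of an
    equivariant Mori step $X\dashrightarrow X'$, then
    $\es(X)>\es(X')$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $D_1,\dots,D_k$ be the exceptional prime divisors of $\rho$ and,
  in case (2), of $\rho'$. They are $G$-stable because $G$ is
  connected. Splitting each $D_J^\circ$ into $G$-orbits $O$ turns
  \eqref{eq:def} into
  \begin{equation}
    \label{eq:orbits}
    \es(X)=\sum_{O\subseteq Y}\ea(O)
    \prod_{i\,:\,O\subseteq D_i}\frac{1}{a_i+1}.
  \end{equation}
  The coefficients $\ea(O)$ are nonnegative by
  Proposition~\ref{prop:orbit}. Since $Y$ and the $D_i$ are smooth and
  projective, we also have
  \[ \sum_{O\subseteq Y}\ea(O)=\ea(Y)>0,\qquad
     \sum_{O\subseteq D_i}\ea(O)=\ea(D_i)>0. \]
  So the right side of \eqref{eq:orbits}, as a function of
  $(a_1,\dots,a_k)\in(-1,\infty)^k$, is positive and strictly
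  decreasing in each variable. Positivity gives (1). In case (2) its
  value at $(a_1',\dots,a_k')$ is $\es(X')$, and Lemma~\ref{lem:disc}
  gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Resolution of singularities and principalization of invariant ideals
  can be carried out equivariantly \cite[3.9.1, 3.35, 3.36]{Kol07}. So
  $X$ has an equivariant log-desingularization $Y$, and an equivariant
  Mori step has a common one: resolve the closure of its graph and
  principalize the product of the ideals of the two exceptional loci.
  The variety $Y$ is smooth and equivariantly birational to $X$, hence
  spherical. Therefore it has finitely many $G$-orbits
  \cite[Theorem~2.1.2]{Per14}, and Theorem~\ref{th:general} applies.
\end{proof}

Formula \eqref{eq:fix} follows by substituting $\ea(O)=|O^T|$ in
\eqref{eq:orbits}.

\begin{example}
  The cone $X\subseteq\Pd^5$ over a smooth quadric threefold $Q$ is
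  spherical under $\operatorname{SO}(5)\times\C^*$. The blow-up
  $Y\to X$ of the vertex is a divisorial Mori contraction whose
  exceptional divisor $D\cong Q$ has discrepancy $2$. A maximal torus
  has eight fixed points on $Y$, four of which lie on $D$. Hence
  $\es(Y)=8$ and $\es(X)=4+4/3$.
\end{example}

\begin{remark}
  The same proof gives the version \cite[Theorem~3.10]{BG18} for
  Kawamata log-terminal pairs $(X,\Delta)$ with $G$-invariant $\Delta$.
  In the definition of the discrepancies, in Definition~\ref{def:step}
  and in Lemma~\ref{lem:disc}, replace $K_X$ and $K_{X'}$ by
  $K_X+\Delta$ and $K_{X'}+g_*\Delta$. Choose $Y$ so that the strict
  transforms of the components of $\Delta$ can be included among the
  $D_i$; they are $G$-stable. If $D_i$ is not $\rho'$-exceptional, then
  $a_i$ and $a_i'$ both equal minus its coefficient in $\Delta$. So $E$
  is still $\rho'$-exceptional, and the remaining arguments are
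  unchanged.
\end{remark}

\end{document}
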